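\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\dom}{\mathop{\mathrm{dom}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\begin{document}

\title{A Dichotomy for the Basic LP Relaxation of Conservative Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How hard is it to solve the basic linear programming relaxation of a valued
constraint satisfaction problem? For pairwise costs on two labels, a minimum
cut suffices. For the Potts model on three labels, Pr\r{u}\v{s}a and Werner
showed that the task is as hard as general linear programming. We locate the
boundary for every finite language with unrestricted unary costs, allowing
any domain, any arity and hard constraints. If a tree-shaped gadget can
express the one-in-three relation, then linear programming reduces to the
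relaxation in linear time, and optimal solutions can require exponentially
large denominators. Otherwise, the denominators are bounded in terms of the
number $d$ of labels, and the relaxation is solved by at most $d-1$
submodular minimisations of linear size. For pairwise languages these are
minimum cuts. The criterion is decidable.
\end{abstract}

\section{Introduction}

In the \emph{valued constraint satisfaction problem} (VCSP), we assign labels
to variables so as to minimise a sum of cost functions, each of which depends
on a few variables. Infinite costs act as hard constraints. In computer vision
and machine learning, the problem is known as energy minimisation or MAP
inference. Much of its theory and practice rests on one linear program, the
\emph{basic LP relaxation}, whose feasible region is also called the local
marginal polytope; see Werner~\cite{Werner} for a survey. We study the cost of
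solving this program.

\begin{definition}
Let $D$ be a set of $d\ge2$ labels, and let $\Gamma$ be a finite set of
functions $f:D^r\to\Q\cup\{\infty\}$, of possibly different arities. The
minimisation problem $\BLP(\Gamma)$ is the following.
\begin{description}
\item[Instance:] A set of variables $v$, each with a domain $B_v\subseteq D$
and a unary cost $u_v:B_v\to\Q\cup\{\infty\}$, and a list of constraints
$C=(f_C;v_1,\dots,v_r)$. Here $f_C$ is a positive rational multiple of a
function in $\Gamma$, restricted to $B_{v_1}\times\dots\times B_{v_r}$.
\item[Solution:] Probability distributions $\mu_v$ on $B_v$ and $\lambda_C$ on
$B_{v_1}\times\dots\times B_{v_r}$ such that the $i$th marginal of $\lambda_C$
is $\mu_{v_i}$.
\item[Measure:] $\sum_v\sum_a\mu_v(a)u_v(a)+\sum_C\sum_s\lambda_C(s)f_C(s)$,
where $0\cdot\infty=0$.
\end{description}
\end{definition}

The \emph{language} $\Gamma$ is fixed, and the size $n$ of an instance is its
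number of variables and constraints. Leaving the unary costs unrestricted is
usual in energy minimisation, and is called the \emph{conservative} setting.

The complexity of the unrelaxed problem is known for all conservative
languages~\cite{KZ}, and indeed for all languages~\cite{KKR}. Kolmogorov,
Thapper and \v{Z}ivn\'y~\cite{KTZ} characterised the languages for which the
relaxation is exact. These results do not tell us how hard the relaxation
itself is. It can be solved in polynomial time, but instances are often too
large for general LP solvers, so one hopes to exploit their structure.
Sometimes this works. For binary functions on two labels, the relaxation has a
half-integral optimum that is found by a minimum cut~\cite{HHS}. For functions
that are submodular on a chain, it reduces to submodular minimisation.

Pr\r{u}\v{s}a and Werner~\cite{PW1} showed that no such shortcut exists in
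general: every linear program reduces in linear time to the relaxation of a
pairwise problem with three labels. They later proved the same for the Potts
model~\cite{PW2}, and obtained analogous results for the relaxations of a
number of other NP-hard problems~\cite{PW3}. Their theorems are the closest
earlier work. They treat particular problems, and leave open where the boundary
lies. To our knowledge, it was not known whether every language falls on one
side or the other.

We prove such a dichotomy for all conservative languages
(Theorem~\ref{thm:main}). The hard languages are those in which a tree-shaped
gadget expresses the one-in-three relation, whose relaxation is the equation
$x+y+z=1$. We call the other languages \emph{flat}. For a flat language, the
relaxation has an optimum with bounded denominators, and a bounded number of
submodular minimisations will find it. Half-integrality is not the dividing
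line: hard constraints give flat languages that need larger denominators.

Most of the work goes into the flat case. In Section~\ref{sec:dec}, we attach
a family of maps between domains to each instance. A congruence of these maps
separates the relaxation into an inner and an outer problem. Minimising first
inside the blocks of a congruence and then over the quotient is a device of
Krokhin and Larose~\cite{KL} and of Jonsson, Kuivinen and Thapper~\cite{JKT}.
Their congruences come from a given multimorphism, and the inner problem is
solved anew at each point of the quotient. Ours are read off the instance, and
the inner problem is solved once. Section~\ref{sec:simple} treats instances
with no non-trivial congruence. It uses maps with minimal image, in the manner
of tame congruence theory~\cite{HM}. The hard case is handled in
Section~\ref{sec:hard}, and the classification is assembled in
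Section~\ref{sec:class}. Two longer proofs are given in
Section~\ref{sec:proofs}.

\section{Preliminaries}

Our algorithm is recursive, so we also consider instances with arbitrary cost
functions of bounded arity, on domains of size at most $d$. To \emph{solve} an
instance is to compute its optimum and, if this is finite, the distributions
$\mu_v$ of an optimal solution.

\subsection{Cells}

Let $f$ be a cost function on $B_1\times\dots\times B_r$, and let $\dom f$ be
the set of tuples on which it is finite. The indices $1,\dots,r$ are its
\emph{positions}. A \emph{box} is a product of subsets of the $B_i$. A
\emph{tilt} is a finite-valued function $\tau(s)=\sum_i\tau_i(s_i)$, and a
\emph{cell} of $f$ is the set of minimisers of some $f+\tau$ in $\dom f$. A
cell with two tuples is an \emph{edge}, and one with three is a
\emph{triangle}. An edge \emph{changes} the positions at which its tuples
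differ.

Represent a tuple by the indicator vectors of its entries, so that the
marginals of a distribution on tuples form its mean. We use the following
standard facts about regular subdivisions~\cite{DRS}.
\begin{description}
\item[(C1)] The minimisers of a tilt over a cell form a cell. Every cell of the
restriction of $f$ to a box is a cell of $f$.
\item[(C2)] The convex hulls of the cells subdivide the convex hull of
$\dom f$, and those of the maximal cells have its full dimension. If $\mu$ lies
in the convex hull of a cell $P$, then a distribution with marginals $\mu$ has
least expected cost exactly when it is supported on $P$.
\end{description}

\begin{lemma}\label{lem:sum}
Let the positions of $f$ be partitioned into $J$ and $K$. If no edge changes
both a position in $J$ and a position in $K$, then $f(s)=f_J(s_J)+f_K(s_K)$ for
some cost functions $f_J$ and $f_K$.
\end{lemma}

\begin{proof}
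The function $F(\tau)=\min(f+\tau)$ is piecewise linear. Inside a piece, the
minimiser is unique and is the gradient of $F$. A wall between two pieces
belongs to an edge, and its equation involves only the positions changed by
that edge. A generic line on which only $\tau_K$ varies therefore crosses only
walls whose edges leave $J$ unchanged. So the $J$-part of the gradient does not
depend on $\tau_K$, and $F(\tau)=F_J(\tau_J)+F_K(\tau_K)$. The lemma follows
from $f(s)=\sup_\tau(F(\tau)-\tau(s))$.
\qed
\end{proof}

We call $f$ \emph{indecomposable} if it is not such a sum with $J$ and $K$
non-empty, and \emph{subdirect} if $\dom f$ projects onto every $B_i$. An
instance is \emph{reduced} if it is connected, all domains have at least two
labels, and all constraints are subdirect, indecomposable and of arity at least
two. Given any instance, we can enforce arc consistency, split the constraints
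into indecomposable summands, and move unary summands into the $u_v$. This takes
$O(n)$ operations and does not affect the relaxation. Unless a domain becomes
empty, we are left with reduced instances and isolated variables.

\subsection{Tree formulas and flat languages}

A \emph{tree formula} over an instance $\I$ is a conjunction of atoms whose
variables are copies of variables of $\I$. An atom is either $x\in A$, for a set
of labels $A$, or $P(x_1,\dots,x_r)$, where $P$ is a cell of a constraint
$(f;v_1,\dots,v_r)$ and $x_i$ is a copy of $v_i$. The incidence graph of
variables and atoms must be a tree; in particular, no atom repeats a variable.
The formula \emph{defines} every projection of its set of solutions.

\begin{definition}
A \emph{one-in-three relation} is a relation
\[
\{(a_1,b_2,b_3),\ (b_1,a_2,b_3),\ (b_1,b_2,a_3)\}\qquad(a_i\ne b_i).
\]
An instance is \emph{flat} if no tree formula over it defines a one-in-three
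relation. A language $\Gamma$ is \emph{flat} if all instances of
$\BLP(\Gamma)$ are flat.
\end{definition}

By (C1), flatness of $\Gamma$ concerns only tree formulas built from the
finitely many cells of functions in $\Gamma$. It is decidable. Indeed, if a
formula has three free variables, then each rooted subtree defines a relation on
its root and at most three other variables. A finite closure computation
therefore finds all definable ternary relations.

Suppose that we restrict a constraint to a box and forget the positions that the
box fixes. Each cell of the new function is a projection of a cell of the old
one, so a new atom can be replaced by an old atom with fresh leaves. Hence this
operation preserves flatness, and so does the passage to reduced instances.

\begin{example}\label{ex:potts}
The Potts function on $\{1,2,3\}$ is $0$ on equal labels and $1$ otherwise. For
distinct $i,j,k$, the set $P_{ij}=\{(i,i),(j,j),(k,j)\}$ is a cell. To see this,
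restrict the second position to $\{i,j\}$ and tilt it by $\frac12$ at $i$. Then
tilt the first position by $-\frac12$ at $i$ and by $-1$ at $k$. The formula
$P_{12}(x,y_1)\wedge P_{23}(x,y_2)\wedge P_{31}(x,y_3)$ defines a one-in-three
relation on $y_1,y_2,y_3$. So the Potts function is not flat.
\end{example}

\subsection{Signed submodularity}

A function $f$ on a product of chains is \emph{submodular} if
$f(s\wedge t)+f(s\vee t)\le f(s)+f(t)$ for all $s,t$. If all constraints are
submodular, then the relaxation has an integral optimum~\cite{KTZ}. Finding one
is what we mean by a \emph{submodular minimisation}. This can be done
combinatorially in strongly polynomial time~\cite{IFF,Schrijver}. When the
constraints are at most binary, one minimum cut in a network of size $O(n)$ is
enough~\cite{CCJK}.

We call $f$ \emph{signed submodular} if it becomes submodular when the chains at
some of its positions are reversed. Every binary function on two-element chains
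has this property. The next lemma is the familiar doubling
construction~\cite{HHS,HMNT}.

\begin{lemma}\label{lem:double}
An instance with signed submodular constraints is solved by one submodular
minimisation of twice the size. In the solution obtained, all $\mu_v$ and
$\lambda_C$ are half-integral.
\end{lemma}

\begin{proof}
Replace $v$ by a copy $v^+$ with the same order and a copy $v^-$ with the
reverse order, both with unary cost $u_v$. If a constraint $f$ is submodular for
the signs $\sigma_1,\dots,\sigma_r$, replace it by
$f(v_1^{\sigma_1},\dots,v_r^{\sigma_r})$ and
$f(v_1^{-\sigma_1},\dots,v_r^{-\sigma_r})$. Both are submodular. Copying a
solution doubles its measure, and averaging over the two copies halves it. Thus
the average of an integral optimum is optimal.
\qed
\end{proof}

\section{Maps, Congruences and Decomposition}\label{sec:dec}

In this section, $\I$ is a reduced instance. Let $(f;v_1,\dots,v_r)$ be a
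constraint and let $i\ne j$. For a generic tilt $\tau$, each label $a$ of $v_i$
has a unique tuple $s(a)$ that minimises $f+\tau$ subject to $s_i=a$. Whenever
this uniqueness holds, we call $a\mapsto s(a)_j$ a \emph{response map} from
$v_i$ to $v_j$. By adjusting $\tau_i$, we see that the tuples $s(a)$ form a
cell.

A \emph{map} is a composition of zero or more response maps. The graph of a map
is defined by a tree formula shaped like a path. The response maps of one
constraint can be listed in constant time, using linear programs of constant
size. Two positions are \emph{tied} if the projection of $\dom f$ onto them is
the graph of a bijection.

\begin{lemma}\label{lem:maps}
\begin{enumerate}
\item If an edge $\{s,t\}$ changes $i$ and $j$, then some response map sends
$s_i$ to $s_j$ and $t_i$ to $t_j$.
\item If a map $\varphi$ from $v$ to $w$ is injective on $X\subseteq B_v$, then
there is a map $\chi$ from $w$ to $v$ such that $\chi\varphi$ is the identity
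on $X$.
\item Suppose that a response map from position $i$ to position $j$ is a
bijection between sets of size $m$. Then either $i$ and $j$ are tied, or another
such response map has an image of size $m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Slightly perturb a tilt whose minimisers are $s$ and $t$.

(2) It suffices to treat a response map from $i$ to $j$. Start from a tilt whose
minimisers are the tuples $s(a)$. Add a small penalty at position $i$ on the
labels outside $X$, and then a much smaller generic tilt. For $a\in X$, the best
tuple with $\varphi(a)$ at position $j$ is now $s(a)$.

(3) Let $\varphi$ be the bijection, given by a generic $\tau$. If the positions
are not tied, some tuple of $\dom f$ has entries $a$ and $c\ne\varphi(a)$ at $i$
and $j$. Decrease $\tau_j(c)$ continuously. The only possible change is that the
response of a label $b$ switches to $c$, and this eventually happens for $a$.
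The threshold for $b$ involves $\tau_j(\varphi(b))$, and no other threshold
does. So the finite thresholds are distinct. Just after the first one, the image
has size $m-1$.
\qed
\end{proof}

A \emph{congruence} $\theta$ consists of equivalence relations $\theta_v$ on the
domains such that all response maps send related labels to related labels. Its
classes are called \emph{blocks}. Equality and the total relation are the
\emph{trivial} congruences. A reduced instance with no others is \emph{simple}.

Fix a congruence $\theta$ and a constraint $f$. A \emph{node} is a pair $(i,M)$,
where $M$ is a block of the variable at position $i$. Write
$(i,M)\equiv(j,N)$ if $s_i\in M\Leftrightarrow s_j\in N$ holds for all
$s\in\dom f$. The classes of $\equiv$ are the \emph{bundles} of $f$. A bundle
has at most one node at each position. A tuple \emph{meets} a bundle if its
entries lie in the blocks of that bundle. The bundles met by a tuple of $\dom f$
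partition the positions.

\begin{lemma}\label{lem:bundle}
Let $\{s,t\}$ be an edge that changes $i$ and $j$. If $s_i$ and $t_i$ lie in one
block $M$, then $s_j$ and $t_j$ lie in one block $N$, and $(i,M)\equiv(j,N)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:maps}(1). For the second, by
symmetry, it is enough to exclude a tuple $z\in\dom f$ with $z_i\in M$ and
$z_j\notin N$. Suppose that there is one.

For $a\in M$, consider the tuples with $a$ at position $i$. Let $A_a(\tau)$ be
the minimum of $f+\tau$ over those whose $j$th entry is in $N$, and let
$A'_a(\tau)$ be the minimum over the others. If we add $p$ to $\tau_j$ outside
$N$, then the response of $a$ lies in $N$ exactly when $A_a-A'_a<p$. All labels
of $M$ respond in the same block. Hence $A_a-A'_a$ is independent of $a\in M$,
for generic $\tau$ and so for all $\tau$. The tuples $s$ and $z$ show that this
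common value is finite.

Now take a tilt with minimisers $s$ and $t$, and increase $\tau_j(s_j)$
slightly. This increases $A_{s_i}$, but it leaves $A_{t_i}$, $A'_{s_i}$ and
$A'_{t_i}$ unchanged, a contradiction.
\qed
\end{proof}

Let $Q$ be a bundle, and restrict $f$ to the box of tuples that meet $Q$. By
(C1) and Lemma~\ref{lem:bundle}, no edge of this restriction changes both a
position of $Q$ and a position outside it. By Lemma~\ref{lem:sum}, the
restriction is the sum of a function $g_Q(s_Q)$ and a function of the remaining
positions. Choose $q_Q\in\dom g_Q$ and normalise so that $g_Q(q_Q)=0$.

Write $s/\theta$ for the tuple of blocks of $s$. If $\beta=s/\theta$ for some
$s\in\dom f$, let $h(\beta)$ be the value of $f$ on the tuple made up of the
$q_Q$ for the bundles met by $s$. For all other $\beta$, let $h(\beta)=\infty$.
Replacing $s_Q$ by $q_Q$, one bundle at a time, gives
\begin{equation}\label{eq:dec}
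f(s)=h(s/\theta)+\sum_{Q\text{ met by }s}g_Q(s_Q)
\end{equation}
for all tuples $s$. The functions $h$ and $g_Q$ are subdirect.

The \emph{inner instance} has a variable $(v,M)$ for each block $M$ of each $v$,
with domain $M$ and unary cost $u_v|_M$. It has a constraint $g_Q$ for each
bundle of each constraint. The \emph{outer instance} has the variables of $\I$,
with their blocks as labels, and the functions $h$ as constraints. Its unary
costs are initially zero. For each connected component $K$ of the inner
instance, we choose one variable $(v,M)$ of $K$ and add the optimum of $K$ to the
cost of the label $M$ of $v$.

\begin{proposition}\label{prop:dec}
The outer instance has the same optimum as $\I$. If $\nu$ is optimal for the
outer instance and $\rho$ is optimal on each inner component, then
$\mu_v(a)=\nu_v(M)\,\rho_{(v,M)}(a)$, for $a\in M$, is optimal for $\I$. If $\I$
is flat, then so are the inner and outer instances.
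\end{proposition}

\begin{proof}
Take a solution of $\I$ of finite measure. Its image modulo $\theta$ is an outer
solution $\nu$. By the definition of a bundle, $\nu_v(M)$ has the same value
$w_K$ for all variables $(v,M)$ of an inner component $K$. If $w_K>0$, then
conditioning on the blocks gives a solution of $K$. By (\ref{eq:dec}), the
original measure is the expected cost of the functions $h$ plus the sum of the
measures of these solutions, weighted by $w_K$. This is at least the outer
measure of $\nu$.

Conversely, take an outer solution. For each constraint, draw a tuple of blocks
from its outer distribution, and fill in each bundle met by drawing
independently from its optimal inner distribution. This has the stated marginals
and the same measure as the outer solution.

The inner instance is flat because $g_Q$ is obtained, up to a constant, by
restricting $f$ to a box and forgetting fixed positions. Now let $\Phi$ be a tree
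formula over the outer instance. For each variable of $\Phi$, choose a
representative label from each block. Do this so that, for every bundle $Q$ of
every atom, the representatives form a tuple of $\dom g_Q$. Such a choice exists
because these requirements are subdirect and form a forest. By (\ref{eq:dec}),
the restriction of $f$ to the representatives is $h$ plus a tilt. Thus each cell
of $h$ becomes a cell of $f$, and $\Phi$ is isomorphic to a tree formula
over~$\I$.
\qed
\end{proof}

\begin{lemma}\label{lem:max}
With $O(n)$ operations, we can find a congruence $\theta$ such that every domain
has at least two blocks and the outer instance is simple.
\end{lemma}

\begin{proof}
Suppose that a congruence is total at one variable. By Lemma~\ref{lem:bundle},
totality passes between any two positions changed by a common edge. The instance
is connected and its constraints are indecomposable, so by Lemma~\ref{lem:sum}
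the congruence is total everywhere.

Fix a variable $v_0$. For a partition $\pi$ of $B_{v_0}$ with at least two
classes, let $\theta^\pi$ relate two labels of $v$ if every map from $v$ to $v_0$
sends them into one class of $\pi$. This is a non-total congruence, and it
contains every congruence that equals $\pi$ at $v_0$. We compute it by a graph
search on pairs of a variable and a partition, pulling $\pi$ back along response
maps. Let $\theta$ be maximal among the boundedly many $\theta^\pi$. Then
$\theta$ is maximal among all non-total congruences.

The outer instance is reduced. Only indecomposability needs an argument. If $h$
were a sum over a partition of the positions, then $\dom h$ would be a product.
Since no block is a whole domain, no bundle could have positions on both sides,
and (\ref{eq:dec}) would decompose $f$.

Finally, let $\varphi$ be a response map of $f$ from position $i$, given by
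$\tau$. For each bundle $Q$ with no node at $i$, charge the minimum of
$g_Q+\tau_Q$ to one node of $Q$. This defines a tilt of $h$. Once $s_i=a$ is
fixed, the bundle met at $i$ contributes a constant to (\ref{eq:dec}). So
$\varphi$ acts on blocks as a response map of $h$. Consequently, every outer
congruence pulls back to a congruence of $\I$ containing $\theta$. By maximality,
it is trivial.
\qed
\end{proof}

\section{Simple Instances}\label{sec:simple}

A \emph{split} of a variable $v$ is a partition of $B_v$ into two classes that
is the kernel of a map. The preimage of a split under a map is either a split or
the trivial partition. We call $v$ a \emph{chain} if its splits are exactly the
$|B_v|-1$ cuts of a linear order on $B_v$. We call it a \emph{square} if $B_v$
can be identified with $\{0,1\}^2$ so that its splits are exactly the two
coordinates.

\begin{proposition}\label{prop:simple}
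In a simple flat instance, either any two positions of every constraint are
tied, or every variable is a chain or a square.
\end{proposition}

\begin{proof}
Let $m\ge2$ be the least size of the image of a non-constant map, and call a map
\emph{minimal} if its image has size $m$. Relate two labels if no minimal map
separates them. This is a congruence: if a minimal map $\psi$ separates
$\varphi(a)$ from $\varphi(b)$, then $\psi\varphi$ is minimal and separates $a$
from $b$. It is not total, so it is equality. Thus minimal maps separate the
labels of every variable.

\emph{Case $m\ge3$.} Let $\varphi$ and $\psi$ be minimal maps from $v$, and let
$X$ be a transversal of the kernel of $\varphi$. By Lemma~\ref{lem:maps}(2), $X$
is the image of a map from $v$ to itself. So $\psi(X)$ is the image of a map, and
$\psi$ is constant or injective on $X$.

Suppose that $\varphi(a)=\varphi(a')$. Choose $Y$ so that $Y\cup\{a\}$ and
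$Y\cup\{a'\}$ are transversals; then $|Y|=m-1\ge2$. If $\psi$ is constant on $Y$,
it is constant on both transversals. Otherwise it is injective on both, and only
one of its $m$ values is left for $a$ and $a'$. In either case,
$\psi(a)=\psi(a')$. Hence all minimal maps from $v$ have the same kernel, which
must be equality.

It follows that every domain has size $m$ and every non-constant map is a
bijection. By Lemma~\ref{lem:maps}(1) and (3), two positions changed by a common
edge are tied. By indecomposability and Lemma~\ref{lem:sum}, all positions of a
constraint are tied.

\emph{Case $m=2$.} Now the splits separate the labels of each variable $v$. Say
that a split \emph{isolates} one of three labels if it separates that label from
both of the others. There are no three labels that are each isolated by some
split. Otherwise, we could restrict a copy of $v$ to them and attach the paths
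for the three maps, defining a one-in-three relation.

Suppose that two splits $S$ and $T$ \emph{cross}, meaning that all four
intersections of their classes are non-empty. Pick a label from each
intersection, and arrange these four labels in the natural cycle. Among any
vertex and its two neighbours, $S$ and $T$ isolate the neighbours. So no split
$U$ separates a vertex from both of its neighbours, and on the cycle $U$ is
trivial or agrees with $S$ or $T$. As two-colourings, these six patterns differ
pairwise in at least two places. Exchanging one label for another from the same
intersection therefore does not change the pattern. Thus $U\in\{S,T\}$, and $v$
is a square.

Suppose instead that no two splits cross. Let $A$ be inclusion-minimal among the
classes of all splits. Every split then has a class containing $A$. If two such
classes were not nested, their complements and $A$ would be pairwise disjoint,
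and one label from each would give a forbidden triple. So these classes are
nested. As they separate the labels, $v$ is a chain.
\qed
\end{proof}

In the second case, we encode each label by one bit for each split. A constraint
$f$ then becomes a function $\hat f$ of Boolean variables, infinite on bit strings
that encode no tuple. Call a triangle of a Boolean function \emph{forked} if each
of its three tuples is separated from the other two by some coordinate.

If $f'$ is $f$ plus any tilt, then $\hat{f'}$ has no forked triangle. Indeed, such
a triangle would be a cell of $f$, and attaching the paths for its three splits
would define a one-in-three relation. The next two propositions exploit this
observation. We prove them in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:bool}
A cost function on $\{0,1\}^k$ with no forked triangle is signed submodular.
\end{proposition}

\begin{proposition}\label{prop:squares}
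Let $\I$ be a simple flat instance whose variables are chains and squares. With
$O(n)$ operations, we can construct an instance $\I'$ with the same optimum, with
signed submodular constraints, and with no larger maximum arity, except that
binary constraints may be added. A half-integral optimal solution of $\I'$ yields
an optimal solution of $\I$ in which all $\mu_v(a)$ are multiples of $1/16$.
\end{proposition}

\begin{corollary}\label{cor:simple}
A simple flat instance is solved with $O(n)$ operations and at most one
submodular minimisation of size $O(n)$. All $\mu_v(a)$ in the solution obtained
are multiples of $1/(16\,d!)$.
\end{corollary}

\begin{proof}
For chains and squares, combine Proposition~\ref{prop:squares} with
Lemma~\ref{lem:double}. Otherwise all positions of every constraint are tied, so
$\lambda_C$ is determined by any one of its marginals. Join $(v_i,s_i)$ to
$(v_j,s_j)$ for each constraint $(f;v_1,\dots,v_r)$ and each $s\in\dom f$. The
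constraints say precisely that $\mu$ is constant on each connected component of
this graph. A component contains the same number $k\le d$ of labels from every
domain. So the feasible $\mu$ are the convex combinations of those that put
$1/k$ on each label of a single component. We choose the cheapest component.
\qed
\end{proof}

\section{Encoding Linear Programs}\label{sec:hard}

We now show that a one-in-three relation is enough for hardness. The arithmetic
encoding in the second half of the proof follows Pr\r{u}\v{s}a and
Werner~\cite{PW1,PW3}.

\begin{proposition}\label{prop:hard}
Suppose that $\Gamma$ is not flat. Given an integer system $Ax=b$, $x\ge0$, of
sparse binary length $L$, we can construct in linear time an instance of
$\BLP(\Gamma)$ of size $O(L)$, with finite unary costs, and a number $c$, such
that the optimum equals $c$ exactly when the system is feasible. In that case,
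every optimal solution yields a solution of the system by scaling.

Moreover, for every $H$ there is an instance of size $O(H)$, with finite optimum,
in which every optimal solution has some $\mu_v(a)$ equal to $2^{-H}$.
\end{proposition}

\begin{proof}
Let a tree formula $\Phi$ define a one-in-three relation on $y_1,y_2,y_3$.
Replace each cell atom by the corresponding function $f+\tau-\min(f+\tau)$, with
$\tau$ rational. Replace each atom $x\in A$ by a cost of $1$ outside $A$. Apart
from an additive constant, which we collect in $c$, this is an instance of
$\BLP(\Gamma)$. Its measure is non-negative, and is zero exactly when every
distribution is supported on its atom.

Consistent local distributions on a tree are the marginals of one global
distribution. Hence given distributions $\mu_{y_i}$ extend to a solution of
measure zero exactly when each is supported on $\{a_i,b_i\}$ and the numbers
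$p_i=\mu_{y_i}(a_i)$ satisfy $p_1+p_2+p_3=1$. We say that $y_i$ has \emph{sort}
$i$ and \emph{value} $p_i$. We use many copies of this gadget, sharing only
variables $y_i$, and ask for measure zero.

A unary cost can fix a value to $0$ or $1$. With one value fixed to $0$, the
gadget turns $p$ in one sort into $1-p$ in either of the other sorts. Two such
steps give $p$ in another sort, and three give $1-p$ in the original sort. So
both $p$ and $1-p$ are available in every sort. We can therefore impose the
equations $x=0$, $x=1$ and $x+y=z$ on numbers in $[0,1]$, each with a bounded
number of gadgets.

The equations $t_0=1$ and $t_k+t_k=t_{k-1}$, for $1\le k\le H$, force
$t_H=2^{-H}$. This proves the last claim. For the first, write $Ax=t_Hb$ with
non-negative coefficients on both sides. Compute each side by doublings and
additions, following the binary expansions of the coefficients. This takes $O(L)$
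equations. Any solution, multiplied by $2^H$, solves the original system.
Conversely, if the original system is feasible, then by Cramer's rule it has a
solution with entries at most $2^{O(L)}$. For a suitable $H=O(L)$, scaling this
solution by $2^{-H}$ puts it, and all intermediate values, in $[0,1]$.
\qed
\end{proof}

\section{The Classification}\label{sec:class}

Solving a linear program amounts to solving its primal-dual feasibility system,
which has linear size. Proposition~\ref{prop:hard} thus covers general linear
programming, and we can combine the two cases.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of cost functions on $d$ labels.
\begin{enumerate}
\item If $\Gamma$ is flat, then $\BLP(\Gamma)$ is solved with $O(n)$ arithmetic
operations and at most $d-1$ submodular minimisations of size $O(n)$ and bounded
arity. These are minimum cuts if the functions in $\Gamma$ are at most binary.
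All $\mu_v(a)$ in the solution obtained are multiples of $(16\,d!)^{-(d-1)}$.
\item Otherwise, linear programming reduces to $\BLP(\Gamma)$ in linear time, and
there are instances in which every optimal solution has a denominator
$2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second part is Proposition~\ref{prop:hard}. For the first, we use induction
on the largest domain size, for all flat instances of bounded arity. Domains of
size one are trivial.

Pass to reduced instances, and solve isolated variables directly. For each reduced
instance, find the congruence of Lemma~\ref{lem:max}. By
Proposition~\ref{prop:dec}, the inner instance is flat. Its domains have at most
$d-1$ labels, so we can solve its components recursively. The outer instance is
flat and simple, and we solve it by Corollary~\ref{cor:simple}.
Proposition~\ref{prop:dec} multiplies the two solutions into an optimal one.

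There are at most $d-1$ levels of recursion. Each increases the total size by a
constant factor and contributes a factor dividing $16\,d!$ to the denominators.
No step increases the arity beyond the larger of two and the original arity.

It remains to count the minimisations. Those on one level have disjoint variables.
The ones with infinite optimum can be discarded in linear time, since arc
consistency decides feasibility for relations closed under $\wedge$. The others
are carried out together, as a single minimisation.
\qed
\end{proof}

\begin{corollary}
Let the functions in $\Gamma$ be at most binary, and consider instances whose
weights and finite unary costs are polynomially bounded integers. Then either
$\BLP(\Gamma)$ is solvable in randomised time $n^{1+o(1)}$, or linear programming
reduces to it in linear time.
\end{corollary}

\begin{proof}
In the flat case, the costs produced by the algorithm have bounded denominators
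and polynomial magnitude. Minimum cuts with such capacities can be found in
randomised almost-linear time~\cite{CKLPPS}. In the other case, the instances of
Proposition~\ref{prop:hard} consist of copies of finitely many fixed terms, and
one constant scaling makes their weights and unary costs integral.
\qed
\end{proof}

\section{Proofs of Propositions~\ref{prop:bool} and~\ref{prop:squares}}
\label{sec:proofs}

\begin{lemma}\label{lem:antipodal}
Let $g$ be a Boolean cost function with no forked triangle, and let $P$ be a cell
on which no coordinate is constant. Then $P$ is defined by clauses with two
literals, and it contains two complementary tuples.
\end{lemma}

\begin{proof}
We regard a projection of $P$ as a function that is zero on its tuples and
infinite elsewhere. No such projection has a forked triangle. To see this, suppose
that one does. By (C1), the preimage of the triangle in $P$ is a cell. A generic
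tilt on the remaining coordinates selects one extension of each of the three
tuples. Since these tuples are affinely independent, a tilt on the projected
coordinates makes the three extensions equally cheap. They form a forked triangle
of $g$.

Let $a\notin P$, and let $J$ be a minimal set of coordinates such that $a_J$ is not
in the projection of $P$ onto $J$. By minimality, this projection contains every
tuple at Hamming distance one from $a_J$, and these tuples form a cell. If
$|J|\ge3$, then fixing all but three coordinates of $J$ to their values in $a$
leaves a forked triangle. So $|J|\le2$, and $|J|=2$ because no coordinate is
constant. This proves the first claim.

Consider all clauses on two distinct coordinates that hold on $P$. A tuple and its
complement both satisfy such a clause exactly when the tuple makes one literal
true and the other false. This is a linear equation modulo two. We must show that
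these equations are consistent. If not, choose a shortest inconsistent cycle of
clauses, of length $k$.

If $k=2$, then the two clauses force a coordinate to be constant. So $k\ge3$. No
valid clause is a chord of the cycle, since it would give a shorter inconsistent
cycle. Nor can two consecutive clauses contain opposite literals: their resolvent
is valid, its equation is the sum of theirs, and the cycle could again be
shortened. These remarks apply to every choice of valid clauses between
consecutive coordinates.

After complementing and renumbering coordinates, the valid clauses on the cycle
are therefore exactly $\neg x_i\vee\neg x_{i+1}$, with indices modulo $k$.
Inconsistency means that $k$ is odd. Projections of relations defined by
two-literal clauses are again defined by such clauses. So the projection of $P$
onto the cycle consists of its stable sets. The maximum stable sets with
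$x_i+x_{i+1}=1$ for $3\le i\le k-1$ form a cell, namely
\[
\{2,4,\dots,k-1\},\qquad\{3,5,\dots,k\},\qquad\{1\}\cup\{4,6,\dots,k-1\}.
\]
The coordinates $2$, $3$ and $1$ show that this triangle is forked, a
contradiction.
\qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:bool}]
Let $g$ be the function, and discard the coordinates that are constant on
$\dom g$. By (C2), no coordinate is constant on a maximal cell. By
Lemma~\ref{lem:antipodal}, the convex hull of every maximal cell contains the
centre $(\frac12,\dots,\frac12)$.

Fix two complementary tuples in one maximal cell. The uniform distribution on them
is optimal for the centre, so by (C2) they belong to every maximal cell. Complement
coordinates so that they become the all-zero and all-one tuples. Every maximal cell
is then defined by inequalities $x_i\le x_j$.

For $s,t\in\dom g$, the midpoint $(s+t)/2$ lies in the convex hull of a maximal cell
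$P$. It satisfies the inequalities of $P$, and hence so do its threshold vectors
$s\wedge t$ and $s\vee t$. They lie in $P$ and have the same midpoint. By (C2),
$g(s\wedge t)+g(s\vee t)\le g(s)+g(t)$.
\qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:squares}]
Here we write bits as $\pm1$, so a label of a square is a pair $a=(a_1,a_2)$. The
difficulty is that a distribution on a square is not determined by the marginals
of its bits. We will confine the extra information to the unary costs.

\emph{Removing tied positions.} Consider a map from a square to any variable $w$.
Every bit of $w$ pulls back to a constant, to $\pm a_1$, or to $\pm a_2$. If both
$a_1$ and $a_2$ occur, then two splits of $w$ cross. In that case $w$ is a square
and the map is a symmetry of the square. Otherwise, the map depends on at most one
bit. In particular, its image never has size three.

Whenever two square positions of a constraint are tied, delete one of them from
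the constraint, and add a binary hard constraint expressing the bijection. We call
this new constraint a \emph{tie}. The relaxation is unchanged. The response maps
of the shortened function are among those of the original one, and its cells are
projections of the original cells.

Let $f$ be one of the resulting constraints other than a tie. By
Lemma~\ref{lem:maps}(3), every response map from a square position of $f$ depends
on at most one bit.

\emph{Normalising $f$.} Fix a square position $i$. For a tilt $\tau$ on the other
positions, put
\[
G_a(\tau)=\min_{s:\,s_i=a}(f+\tau)(s),\qquad
\delta_i(\tau)=\sum_a a_1a_2\,G_a(\tau).
\]
At a generic $\tau$, the derivative of $\delta_i$ with respect to $\tau_j(b)$ is the
sum of $a_1a_2$ over the labels $a$ whose response at $j$ is $b$. This sum vanishes,
because the response depends on at most one bit. So $\delta_i$ is constant. Move the
term $\delta_ia_1a_2/4$ from $f$ to the unary cost of the variable at position $i$.
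This makes $\delta_i$ zero and leaves every other $\delta_j$ unchanged. Do the same
for all square positions.

\emph{Splitting $f$.} Call two bits adjacent if an edge of $\hat f$ changes both. By
Lemma~\ref{lem:sum}, $\hat f=\sum_Kg_K$, where $K$ ranges over the connected
components of this graph. By Proposition~\ref{prop:bool}, $\hat f$ and all $g_K$ are
signed submodular.

The bits of a chain position lie in a single component, since each is non-constant
and no two of them take all four combinations of values. They are also complemented
together. Indeed, after complementing, $\dom\hat f$ is a lattice with no constant
coordinate. It therefore contains two complementary tuples as its bottom and top,
and these must encode the two ends of the chain. So each $g_K$ is a signed
submodular function of chains and single bits of squares.

Form a multigraph $T$ on the components, in which each square position joins the
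components of its two bits. We claim that $T$ is a forest. At each square position
$i$, add the tilt $\varepsilon_ia_1a_2$, where the $\varepsilon_i$ are small,
non-zero and of arbitrary signs. Call the result $f'$. By
Proposition~\ref{prop:bool}, there are signs $\sigma_x$ such that $\hat{f'}$ is
submodular in the variables $\sigma_xx$.

Every edge of $\hat f$ remains an edge of $\hat{f'}$, and the two tuples of an edge
of a submodular function are comparable. Hence, within each component, the signs
$\sigma_x$ are determined up to a common factor, independently of the
$\varepsilon_i$. On the other hand, minimise $\hat{f'}$ over all bits except the two
bits $x,x'$ of position $i$. This preserves submodularity. Since $\delta_i=0$, the
coefficient of $xx'$ in the resulting function is $\varepsilon_i$. Thus
$\sigma_x\sigma_{x'}=-\mathrm{sign}(\varepsilon_i)$. A cycle or a loop in $T$ would
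fix the product of the signs of its $\varepsilon_i$, which is impossible. This proves
the claim.

It follows that replacing $f$ by the constraints $g_K$ does not change the
relaxation. In one direction, a distribution for $f$ projects to distributions for
the $g_K$. In the other, take distributions for the $g_K$ and for the square
positions that agree on the bits they share. They can be glued along the forest $T$
into a distribution for $f$ with the same cost and the required marginals. Since $T$
has no loops, the arity of $g_K$ is at most that of $f$.

\emph{Removing the squares.} The joint distribution of the two bits of a square now
matters only for its unary cost and its ties. In each connected component of the
graph of ties, choose a root. Transport all unary costs to the root along a spanning
tree, and let $c$ be their sum. Closed walks at the root induce a group $G$ of
symmetries of the square, whose order divides eight. Distributions on the squares of
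the component satisfy the ties exactly when they are transported from one
$G$-invariant distribution at the root.

To obtain $\I'$, replace every square by two two-element chains. Replace each tie by
two hard constraints, each saying that two bits are equal or opposite. Finally,
replace the unary costs of each component by the binary constraint
$c^G(a)=|G|^{-1}\sum_{\gamma\in G}c(\gamma a)$ on the bits of its root. All of these
constraints are signed submodular.

A solution of $\I$ of finite measure gives a solution of $\I'$ of the same measure,
since $c$ and $c^G$ have equal expectations under a $G$-invariant distribution.
Conversely, take a solution of $\I'$ of finite measure, and let $\lambda$ be its
distribution for $c^G$. The bit marginals respect all ties. So the average $\mu$ of
$\lambda$ over $G$ has the same bit marginals as $\lambda$, and the expectation of $c$
under $\mu$ equals that of $c^G$ under $\lambda$. Transporting $\mu$ to the other
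squares gives a solution of $\I$ of the same measure. If $\lambda$ is half-integral,
then the entries of $\mu$ are multiples of $1/16$.
\qed
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that there is a single reason for a conservative
relaxation to be as hard as linear programming: a tree-shaped gadget that can add.
Example~\ref{ex:potts} recovers the linear-time reduction to the three-label Potts
relaxation from three atoms. The separation by denominators is unconditional. A
separation in running time would, of course, require a lower bound for linear
programming.

One may wonder whether the recursion is needed, or whether every flat language is
half-integral. The following example shows that blocks really do nest.

\begin{example}
On $D=\{0,1,2\}$, let $\Gamma$ consist of the two hard constraints
\[
R_1=\{(0,1),(0,2),(1,0),(2,0)\},\qquad R_2=\{(0,0),(1,2),(2,1)\}.
\]
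Express any restriction of a domain by infinite unary costs. The partition
$\{0\},\{1,2\}$ is then a congruence. The inner and outer instances have at most
binary constraints on at most two labels, so there is a quarter-integral optimum
whenever the optimum is finite. By Theorem~\ref{thm:main}, $\Gamma$ is flat. A
variable that lies on an odd cycle of $R_1$ and on an odd cycle of $R_2$ is forced to
have the distribution $(\frac12,\frac14,\frac14)$.
\end{example}

We have not tried to optimise the bound $(16\,d!)^{d-1}$, and its true order remains
to be determined. The main question left open is what happens when the unary costs
are restricted as well. The gadgets in Section~\ref{sec:hard} use arbitrary tilts, so
a non-flat set of functions may then have an easier relaxation. We do not know whether
such languages still fall into only two classes.

\end{document}
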